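\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\widetilde{PSL_2(\R)}}

\begin{document}
\title{A short proof of the finiteness of JSJ-pieces\\
under non-zero degree mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boileau, Rubinstein and Wang, completing work of Soma, proved that only
finitely many JSJ-pieces occur in the irreducible $3$-manifolds dominated by a
given closed $3$-manifold, once three Seifert geometries are excluded. We give
a short proof which handles hyperbolic and Seifert pieces by one estimate. It
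rests on a count of triangles in a covering space, Poincar\'e duality and
Cramer's rule, and it gives explicit bounds. We also recover the finiteness of
dominated integral homology spheres.
\end{abstract}

\section{Introduction}

Let $M$ and $N$ be closed, connected, orientable $3$-manifolds. One says that
$M$ \emph{dominates} $N$ when some map $M\to N$ has non-zero degree. A manifold
with geometry $\mathbb S^3$, $\SL$ or $Nil$ dominates infinitely many others.
Extending a problem of Rong \cite[Problem 3.100]{Ki}, Boileau, Rubinstein and
Wang \cite{BRW} asked whether these geometries are the only source of
infiniteness.

\medskip
\noindent{\bf Question.} \emph{Outside these three geometries, is the set of
irreducible $3$-manifolds dominated by a given $M$ finite?}
\medskip

We recall the terminology. A closed orientable irreducible $3$-manifold $N$ has
a canonical, possibly empty, family of disjoint incompressible tori which cuts
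it into Seifert fibered manifolds and hyperbolic manifolds of finite volume,
its \emph{JSJ-pieces}. This statement includes the geometrization theorem, see
\cite{AFW}. Manifolds are counted up to homeomorphism. All maps are piecewise
smooth, and covering spaces may be disconnected.

To answer the Question one has to control the pieces and then their gluings.
The first half is the main theorem of \cite{BRW}, and our purpose is to give it
a simpler proof.

\begin{Theorem}[Finiteness of JSJ-pieces]\label{main}
Fix a closed orientable $3$-manifold $M$. Let $N$ range over the closed,
orientable, irreducible $3$-manifolds which are dominated by $M$ and carry none
of the geometries $\mathbb S^3$, $\SL$, $Nil$. Then the JSJ-pieces of all these
$N$ fall into finitely many homeomorphism types.
\end{Theorem}

The proof in \cite{BRW} quotes two papers of Soma \cite{So1,So2} for the
hyperbolic pieces. For the Seifert pieces it establishes, by normal surface
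theory and the characteristic submanifold, a finiteness theorem for the
patterned guts of $M$ split along incompressible surfaces. It derives a bound
on Thurston norms and then applies Gabai's theorem on singular surfaces. Closed
targets with geometry $\HH^2\times\R$ had been treated by Wang and Zhou
\cite{WZ}. Liu \cite{Li} later controlled the gluings and so answered the
Question affirmatively, with Theorem \ref{main} as an input.

We use none of these results. We deduce Theorem \ref{main} from two
inequalities which have a common proof.

\begin{Theorem}\label{bounds}
Suppose that $M$ has a triangulation with $t$ triangles, and let $J$ be a
JSJ-piece of an irreducible $3$-manifold dominated by $M$.
\begin{enumerate}
\item[(1)] If $J$ has geometry $\HH^2\times\R$, with base orbifold $\OO$, and
$m\ge1$ is the least common multiple of the orders of the cone points, then
$m\,|\chi(\OO)|\le t\,3^{2t+2}$.
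\item[(2)] If $J$ is hyperbolic and some closed geodesic has an embedded closed
tube of radius $R$, then $\cosh R\le t\,3^{t+2}$.
\end{enumerate}
\end{Theorem}

The idea is to avoid cutting $M$. We pass to the covering of $M$ associated
with $\pi_1J$ and pull its edges tight. At most $t$ triangles then carry any
area. Duality and linear algebra give a non-trivial relative $2$-cycle of
bounded area, whereas such a cycle is at least as large as a horizontal surface
in case (1), and as a meridian disc of the tube in case (2).

Several ingredients come from earlier work. Comparing the area of a
$2$-complex with that of a meridian disc, by means of cycles with exponentially
bounded coefficients, is the method of Agol and Liu \cite{AL}, who build on
Cooper \cite{Co} and White \cite{Wh}. Lemma \ref{cramer} is a variant of their
estimate. The use of duality to produce a non-trivial cycle comes from Liu's
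treatment of gluings \cite{Li}. Our count of triangles is Kneser's finiteness
principle read in the Bass--Serre tree, compare \cite{De,BB}. What we add is
the observation that, in suitable coverings, these arguments need only ordinary
simplicial chains and prove all of Theorem \ref{main}, including Soma's part.

For completeness we also derive the second theorem of \cite{BRW}, by a
condensed form of the pinching argument given there.

\begin{Theorem}\label{spheres}
Only finitely many integral homology $3$-spheres are dominated by a given
closed orientable $3$-manifold.
\end{Theorem}

Section \ref{triangles} contains the count of triangles and Section
\ref{cycles} the construction of bounded cycles. Theorems \ref{bounds} and
\ref{main} are proved in Section \ref{local}. Theorem \ref{spheres} is deduced
from them in Section \ref{homology}.

\begin{Remark}
The bound in Theorem \ref{bounds}(1) must be exponential in $t$. Let $M=N$ be
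the Seifert manifold over the torus with Euler number zero and two exceptional
fibers of invariants $\pm F_{n-1}/F_n$, where $F_n$ is the $n$-th Fibonacci
number. Layered solid tori give a triangulation with $t=O(n)$, while $m=F_n$.
\end{Remark}

\section{Finiteness of essential triangles}\label{triangles}

Fix a triangulation of $M$ with $t$ triangles and a map $f:M\to N$ of degree
$d\neq0$, with $N$ irreducible. We regard the pieces of $N$ as the components
of the complement of open collars of the JSJ-tori. If there are such tori, we
homotope $f$ so that it sends every vertex into these collars.

Let $J$ be a piece with geometry $E=\HH^k\times\R^{3-k}$, where $k=2$ or $3$.
Its interior is homeomorphic to $Y=E/\Gamma$, where $\Gamma=\pi_1J$ acts on
$\HH^k$ with a finite volume orbifold as quotient. Let $q:E\to\HH^k$ be the
projection. Choose a $\Gamma$-invariant family of disjoint closed horoballs
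$B_p\subset\HH^k$, one at each parabolic fixed point $p$, and let $B$ be their
union. Put
$$Y_0=q^{-1}(\HH^k\setminus B)/\Gamma,$$
and identify $J$ with the closure of $Y_0$. By taking the horoballs small we
can make $Y_0$ contain any given compact subset of $Y$. If $J$ is closed, then
$B=\emptyset$ and $Y_0=Y=N$.

Let $g:X\to Y$ be a map from a triangulated manifold. Let $\tilde X\to X$ be
the pull-back of the covering $E\to Y$, and let $\bar g:\tilde X\to\HH^k$ be
the lift of $g$ followed by $q$. This map is $\Gamma$-equivariant.

\begin{Definition}
Suppose $\partial J\ne\emptyset$. We call $g$ \emph{tight} if:
\begin{itemize}
\item $\bar g$ sends each vertex into a horoball $B_p$; the point $p$ is the
\emph{label} of the vertex;
\item an edge with both labels equal to $p$ is sent into $B_p$;
\item an edge with labels $p\neq p'$ is sent to a path in $B_p$, followed by
the segment of the geodesic $pp'$ between $B_p$ and $B_{p'}$, followed by a
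path in $B_{p'}$.
\end{itemize}
A triangle of $X$ is \emph{essential} if its lifts have three distinct labels.

If $J$ is closed, we call $g$ \emph{tight} when $\bar g$ sends edges to
geodesic segments. The \emph{label} of a vertex is then its image under
$\bar g$, and every triangle is called \emph{essential}.
\end{Definition}

The \emph{shadow} $\Delta(\sigma)$ of a simplex $\sigma$ of $\tilde X$ is the
convex hull in $\HH^k$ of its labels. It is empty if these are all the same
ideal point. Outside $B$, the image of an edge lies in its shadow. The shadow
of a triangle has area at most $\pi$. An inessential triangle has a shadow of
area zero, and one of its edges is mapped into $B$.

If $\omega$ is a closed $2$-form on $\HH^k$ which vanishes on $B$, then for
every triangle $\sigma$ of $\tilde X$
\begin{equation}\label{stokes}
\int_\sigma\bar g^*\omega=\int_{\Delta(\sigma)}\omega .
\end{equation}
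Indeed, truncate the ideal corners of $\Delta(\sigma)$ inside $B$. Its
difference with $\bar g(\sigma)$ is then a relative cycle of $(\HH^k,B)$, and
$H_2(\HH^k,B)=0$ because the components of $B$ are contractible.

We say that a map $g$ between oriented $3$-manifolds has \emph{degree $d$ over}
an open set $W$ if $g^{-1}(W)$ is relatively compact and the proper map
$g^{-1}(W)\to W$ has degree $d$.

\begin{Proposition}\label{cover}
For each such piece $J$ and each choice of horoballs there are a covering
$X\to M$, with the lifted triangulation, and a tight map $g:X\to Y$ of degree
$d$ over $Y_0$, such that $X$ has at most $t$ essential triangles. In fact the
numbers of essential triangles for the various pieces of $N$ add up to at most
$t$.
\end{Proposition}

\begin{proof}
If $J$ is closed, take $X=M$ and homotope $f$ so that the edges become
geodesic. So assume $\partial J\neq\emptyset$.

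\smallskip\noindent{\bf Step 1.} \emph{The covering.}
Let $\tilde N$ be the universal cover of $N$, and let $\tilde J$ be the lift of
$J$ stabilized by $\Gamma$. The boundary planes of $\tilde J$ are the sets
$q^{-1}(\partial B_p)$. Each of them cuts off one component of
$\tilde N\setminus\operatorname{int}\tilde J$, which is simply connected by van
Kampen's theorem. Hence $N_\Gamma=\tilde N/\Gamma$ is obtained from $J$ by
attaching, to each boundary torus $T$, a manifold $U_T$ for which
$\pi_1T\to\pi_1U_T$ is an isomorphism. Since $T$ is aspherical, $U_T$ retracts
onto $T$. This defines a retraction $\rho:N_\Gamma\to J$.

Let $X\to M$ be the pull-back of $N_\Gamma\to N$ by $f$. The lift
$f_\Gamma:X\to N_\Gamma$ is proper of degree $d$. As $\rho^{-1}(Y_0)=Y_0$, the
map $g_0=\rho\circ f_\Gamma:X\to Y$ has degree $d$ over $Y_0$. It sends the
vertices to $\partial J$, so their lifts have labels.

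\smallskip\noindent{\bf Step 2.} \emph{Tightening.}
All but finitely many edges of $X$ are mapped by $g_0$ into $\partial J$, and
these already have the required form. Since $E$ is simply connected, each
remaining edge can be given the required form by a homotopy fixing its ends.
Extend to a compactly supported homotopy on $X$ which fixes the other edges.
The resulting map $g$ is tight, has the same labels, and still has degree $d$
over $Y_0$.

\smallskip\noindent{\bf Step 3.} \emph{Counting.}
The space $\tilde X$ is the pull-back of $\tilde N\to N$ by $f$. Thus $\pi_1N$
acts on it with quotient $M$, and $f$ lifts to an equivariant map
$\tilde f:\tilde X\to\tilde N$. The label of a vertex $x$ records which
component of $\tilde N\setminus\tilde J$ contains $\tilde f(x)$.

The lifts to $\tilde N$ of the pieces and of the collars are the vertices of a
tree, whose edges are the planes between them. Let $\sigma\subset\tilde X$ be a
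lift of a triangle of $M$. Its corners determine, through $\tilde f$, three
vertices of this tree. The lifts of the same triangle to $X$ are the images of
the $\gamma\sigma$, one for each coset $\Gamma\gamma$ in $\pi_1N$. These cosets
correspond bijectively to the lifts $\gamma^{-1}\tilde J$ of $J$. The labels of
$\gamma\sigma$ are distinct exactly when removing the vertex
$\gamma^{-1}\tilde J$ leaves our three vertices in three different components.
At most one vertex of a tree has this property. So each triangle of $M$ has at
most one essential lift, for all the pieces together.
\end{proof}

\section{Cycles with bounded coefficients}\label{cycles}

The \emph{weight} of a row or column of a matrix is the sum of the absolute
values of its entries. The bound in the next lemma does not depend on the size
of the matrix.

\begin{Lemma}\label{cramer}
Let $D$ be an integer matrix whose columns have weight at most $3$, with at
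most $n$ columns of weight $3$. Then the real kernel of $D$ is spanned by
integer vectors whose entries have absolute value at most $3^{n+2}$.
\end{Lemma}

\begin{proof}
The kernel is spanned by its non-zero vectors of minimal support. Let $z$ be
one of them, with $u$ non-zero entries, and discard the columns outside its
support. By minimality the kernel is now the line $\R z$, so it is defined by
$u-1$ independent rows. Their weights $w_i$ are at least $2$, since no entry of
$z$ vanishes. Counting by columns gives $\sum w_i\le 2u+n$, that is,
$$\sum (w_i-2)\le n+2 .$$

A row of weight $2$ says that two unknowns agree up to sign. Use all these rows
to eliminate unknowns, which does not increase the weights of the other rows.
The reduced system still has a line of solutions. By Cramer's rule this line
contains a non-zero vector whose entries are, up to sign, minors of the reduced
system (an empty minor being $1$). A determinant is bounded in absolute value
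by the product of the weights of its rows. So these entries are bounded by
$\prod_{w_i\ge3}w_i\le\prod 3^{w_i-2}\le3^{n+2}$.
\end{proof}

\begin{Proposition}\label{period}
Let $g:X'\to Y'$ be a map between oriented $3$-manifolds without boundary, of
degree $d\ne0$ over an open set $W$. Suppose that $X'$ is triangulated and that
at most $n$ triangles have all three edges meeting $g^{-1}(W)$. Let $\omega$ be
a closed $2$-form with compact support in $W$, and suppose that
$\int_{Y'}\omega\wedge\alpha\neq0$ for some closed $1$-form $\alpha$ on $Y'$.
Then there is a class $Z\in H_2(Y',Y'\setminus W;\Z)$ such that
$$0<\Big|\int_Z\omega\Big|\le3^{n+2}\sum_\sigma\Big|\int_\sigma
g^*\omega\Big|,$$
where $\sigma$ runs over the triangles of $X'$.
\end{Proposition}

\begin{proof}
We have $\int_{X'} g^*\omega\wedge g^*\alpha=d\int_{Y'}\omega\wedge\alpha\ne0$,
so $g^*\omega$ is non-zero in $H^2_c(X';\R)$. Therefore the simplicial cocycle
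$c(\sigma)=\int_\sigma g^*\omega$ is not the coboundary of a finitely supported
cochain.

Let $D$ be the finite submatrix of the boundary operator whose columns are the
triangles, and whose rows are the edges, that meet $g^{-1}(W)$. Any other
triangle contains none of these edges, and $c$ vanishes on it. If $c$ vanished
on $\ker D$, it would be a linear combination of the rows of $D$, hence the
coboundary of a cochain supported on these edges. So Lemma \ref{cramer} gives
an integral chain $z\in\ker D$ with $c(z)\neq0$ and coefficients at most
$3^{n+2}$ in absolute value. Its boundary misses $g^{-1}(W)$, and $Z=g_*z$ is
the required class.
\end{proof}

\section{Local domination}\label{local}

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $g:X\to Y$ be given by Proposition \ref{cover}, for horoballs specified
below. In both cases we apply Proposition \ref{period} to the lift of $g$,
still denoted $g$, from $X'=\tilde X/\Lambda$ to $Y'=E/\Lambda$, for a suitable
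subgroup $\Lambda\subset\Gamma$.

\medskip\noindent{\bf (1) The Seifert case.}
Let $\Lambda$ be the subgroup, of index at most $2$, which preserves the
orientation of $\HH^2$. It acts on the coordinate $s$ of $\R$ by translations.
The base $\OO'$ of $Y'$ is oriented, has area at least $2\pi|\chi(\OO)|$, and
has the same cone orders as $\OO$. Choose a non-zero smooth function
$\psi:\OO'\to[0,1]$ with compact support, and let $A$ be its integral. Take the
horoballs so small that they miss the preimage of this support.

Let $W\subset Y'$ be the preimage of $Y_0$, let $\omega$ be the pull-back of
$\psi$ times the area form, and let $\alpha=ds$. Then
$\int\omega\wedge\alpha\ne0$. Only essential triangles can have three edges
meeting $g^{-1}(W)$, and $X'$ has at most $2t$ of them. By (\ref{stokes}), the
integral of $g^*\omega$ is at most $\pi$ in absolute value on each of these and
is zero on the other triangles. We obtain a class $Z$ with
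$$0<\Big|\int_Z\omega\Big|\le 3^{2t+2}\cdot2\pi t .$$

Now $\int_Z\omega=\delta A$, where $\delta$ is the degree of the projection of
$Z$ to $\OO'$ relative to the cusps. Up to sign, $\delta$ is the intersection
number of $Z$ with a regular fiber in $W$. That fiber is homologous in $W$ to
$a$ times any exceptional fiber of order $a$, so $m$ divides $\delta$. Hence
$mA\le 3^{2t+2}\cdot2\pi t$. Since $A$ can be arbitrarily close to the area of
$\OO'$, this proves (1).

\medskip\noindent{\bf (2) The hyperbolic case.}
Take the horoballs so small that the closed tube lies in $Y_0$. Let
$C\subset\HH^3$ be a lift of its interior. This is the open $R$-neighborhood of
a geodesic, so it is convex. Let $\Lambda\cong\Z$ be its stabilizer and put
$W=C/\Lambda$. The closure of $W$ embeds in $Y_0$, so $g:X'\to Y'$ has degree
$d$ over $W$.

In cylindrical coordinates about the axis of $C$, the metric is
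$dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,ds^2$. Choose a non-zero smooth function
$\psi:(0,R)\to[0,1]$ with compact support, and put
$$\omega=\psi(r)\sinh r\,dr\wedge d\theta,\qquad\alpha=ds .$$
These forms are closed and $\Lambda$-invariant, $\omega$ has norm at most $1$,
and $\int_{Y'}\omega\wedge\alpha\neq0$.

Fix a triangle of $X$, with a lift $\sigma\subset\tilde X$ and shadow
$\Delta=\Delta(\sigma)$. Its lifts to $X'$ are the images of the
$\gamma\sigma$, one for each coset $\Lambda\gamma$ in $\Gamma$. The
corresponding convex sets $\gamma^{-1}C$ are pairwise disjoint. By
(\ref{stokes}),
$$\sum_{\Lambda\gamma}\Big|\int_{\gamma\sigma}\bar g^*\omega\Big|
\le\sum_{\Lambda\gamma}\operatorname{area}(\Delta\cap\gamma^{-1}C)
\le\operatorname{area}(\Delta).$$
So the sum in Proposition \ref{period} is at most $\pi t$.

If all three edges of $\gamma\sigma$ meet $\bar g^{-1}(C)$, then the triangle
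is essential and $\gamma^{-1}C$ meets all three sides of $\Delta$. This happens
for at most one coset. Indeed, two disjoint open convex sets are separated by a
plane, as one sees in the Klein model. If both met all three sides, each side
would have its ends strictly on opposite sides of that plane, which is
impossible for a triangle.

Thus Proposition \ref{period} applies with $n=t$. The group
$H_2(Y',Y'\setminus W;\Z)$ is generated by a meridian disc of $W$, so
$$2\pi\int_0^R\psi(r)\sinh r\,dr\le3^{t+2}\cdot\pi t .$$
Letting $\psi$ tend to $1$ gives $\cosh R-1\le\frac12t\,3^{t+2}$, which implies
(2).
\end{proof}

To finish we need three classical facts about complete orientable hyperbolic
$3$-manifolds.
\begin{itemize}
\item[(a)] The volumes of the hyperbolic pieces of $N$ add up to $v_3\|N\|$,
where $\|N\|$ is the simplicial volume and $v_3$ is the volume of the regular
ideal tetrahedron. Moreover $\|N\|\le\|M\|$ if $M$ dominates $N$
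\cite{Gr,Th,So0}.
\item[(b)] For every $R$ there is an $\varepsilon>0$ such that every primitive
closed geodesic of length less than $\varepsilon$ has an embedded closed tube
of radius $R$ \cite{BM,Me}.
\item[(c)] For given $V,\varepsilon>0$, only finitely many hyperbolic
$3$-manifolds have volume at most $V$ and no closed geodesic of length less
than $\varepsilon$ (J\o rgensen and Thurston, see \cite[Chapter 5]{Th} or
\cite[Chapter E]{BP}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
By the hypothesis on $N$ and the classification of Seifert manifolds \cite{Sc},
a piece with neither of the geometries $\HH^3$ and $\HH^2\times\R$ is
$T^2\times I$, the twisted $I$-bundle over the Klein bottle, or one of the six
closed orientable flat manifolds.

The hyperbolic pieces have bounded volume by (a). By (b) and Theorem
\ref{bounds}(2), the lengths of their closed geodesics have a positive lower
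bound depending only on $t$. By (c) there are finitely many of them.

For a piece with geometry $\HH^2\times\R$ we have $|\chi(\OO)|\ge1/84$, as for
every hyperbolic $2$-orbifold. So Theorem \ref{bounds}(1) bounds both
$|\chi(\OO)|$ and the cone orders $a_i$, which leaves finitely many orbifolds
$\OO$. The piece is orientable, and has either non-empty boundary or Euler
number zero. It is therefore determined by $\OO$ and the residues $b_i$ modulo
$a_i$ of its Seifert invariants. Again there are finitely many possibilities.
\end{proof}

\section{Integral homology spheres}\label{homology}

We now prove Theorem \ref{spheres}. The use of the Seifert volume, of pinching
and of twists along annuli follows \cite[Section 5]{BRW}. Let $N$ range over
the integral homology spheres dominated by $M$.

\medskip\noindent{\bf Step 1.} \emph{Reductions.}
Suppose that $N$ has $n\ge2$ prime summands. The image $H$ of $\pi_1M$ has
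finite index $j$ in $\pi_1N$, a free product of $n$ non-trivial groups. View
this free product as a star-shaped graph of groups. Then $H$ is a graph of
groups with $jn$ edges, all with trivial group, and $j$ central vertices. Among
the other vertices, those with trivial group have valence at least $2$, so they
number at most $jn/2$. Grushko's theorem gives
$\operatorname{rank}H\ge 1+jn-j-jn/2\ge n/2$. Thus $n$ is bounded. Since $N$
dominates its summands, we may assume that $N$ is irreducible.

A Seifert homology sphere other than $S^3$ and the Poincar\'e sphere has
geometry $\SL$. It is determined by its cone orders $a_i$, and its Euler number
satisfies $|e|=1/\prod a_i$. The Seifert volume of Brooks and Goldman \cite{BG}
is finite, does not increase from $M$ to a manifold that $M$ dominates, and
equals $4\pi^2\chi(\OO)^2/|e|$ for this geometry. So $\prod a_i$ is bounded.
Hyperbolic targets are covered by Theorem \ref{main}. We may therefore assume
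that $N$ has JSJ-tori.

As $N$ contains no Klein bottle and no non-separating closed surface, each
piece is hyperbolic or is Seifert fibered over an orientable hyperbolic
orbifold. The number of hyperbolic pieces is bounded, by Theorem \ref{main} and
(a). Each Seifert piece has an essential triangle, because $\int_Z\omega\ne0$
in Section \ref{local}. By Proposition \ref{cover} there are at most $t$ such
pieces.

\medskip\noindent{\bf Step 2.} \emph{Marked pieces.}
Let $J$ be a piece with boundary tori $T_1,\dots,T_\ell$. Each $T_i$ cuts $N$
into two homology solid tori. Let $V_i$ be the one not containing $J$, let
$\mu_i$ be the slope on $T_i$ which is null-homologous in $V_i$, and let
$\lambda_i$ be the slope which is null-homologous on the other side. These two
slopes form a basis of $H_1(T_i;\Z)$.

A homeomorphism $T_i\to\partial(S^1\times D^2)$ taking $\mu_i$ to the meridian
extends over $V_i$, since the solid torus is a $K(\Z,1)$. The extension has
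degree $\pm1$ and is an isomorphism on homology. This has two consequences.
First, $M$ dominates the homology sphere $N_i$ obtained by replacing $V_i$ with
this solid torus; it contains the Dehn filling $J(\mu_i)$. Second, $\lambda_i$
is the null-homologous slope of $J$ filled along all $\mu_j$ with $j\neq i$, so
it is determined by these $\mu_j$.

The gluing of two adjacent pieces exchanges the slopes $\lambda$ and $\mu$,
which determines it up to isotopy and signs. Hence it suffices to show that,
for fixed $J$, the marked pieces $(J;\mu_1,\dots,\mu_\ell)$ have finitely many
homeomorphism types.

\medskip\noindent{\bf Step 3.} \emph{Finiteness of markings.}
Let $J$ be hyperbolic, and suppose that $\mu_i$ takes infinitely many values.
By Thurston's Dehn filling theorem \cite{Th}, almost all the $J(\mu_i)$ are
hyperbolic, and their core geodesics become arbitrarily short. For these slopes
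$N_i$ is irreducible and has $J(\mu_i)$ as a piece. This contradicts Theorem
\ref{main}.

Let $J$ be Seifert fibered with base $\OO$ and fiber $h$, and put
$a_i=|\mu_i\cdot h|$. If $a_i>84$, the base of $J(\mu_i)$ has Euler
characteristic $\chi(\OO)+1/a_i<0$ and a cone point of order $a_i$. Then either
$J(\mu_i)=N_i$ is a Seifert homology sphere, or $J(\mu_i)$ is a piece with
boundary of the irreducible manifold $N_i$. So $a_i$ is bounded, by Step 1 or
by Theorem \ref{bounds}(1).

At most one $a_i$ is zero. Otherwise a vertical annulus joining two of the tori
could be capped off in the corresponding $V_i$ to a non-separating closed
surface. So assume $a_2,\dots,a_\ell\ne0$. A Dehn twist along a vertical
annulus from $T_1$ to $T_i$ changes $\mu_i$ by $\pm a_ih$ and fixes $\mu_j$ for
$j\neq1,i$. After such twists, $\mu_2,\dots,\mu_\ell$ lie in a finite set, and
they determine $\lambda_1$. Filling along them gives a Seifert manifold with
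boundary and orientable base, in which $h$ has infinite order in homology.
Hence $\lambda_1$ and $h$ are independent. The equations $|\mu_1\cdot h|=a_1$
and $|\mu_1\cdot\lambda_1|=1$ then leave finitely many choices for $\mu_1$.
This proves Theorem \ref{spheres}.\qed

\end{document}
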